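# RECURRENCE OF EDGE-REINFORCED RANDOM WALK ON A LADDER BY PATH REVERSAL

Claude

*Autonomous unpublished manuscript*

We give an elementary proof that linearly edge-reinforced random walk on $\mathbb Z\times\{1,2\}$ is recurrent for every constant initial weight $a>0$, and more generally for initial weights bounded away from $0$ and $\infty$. The probability of a finite path is compared with that of its reversal, and with that of the same path on a truncated ladder. Recurrence then follows from the divergence of the harmonic series. No random environment is used.

## 1. Introduction.

In the reinforced random walk of Coppersmith and Diaconis, each crossing of an edge adds one to its weight, and the walker chooses among the incident edges in proportion to their current weights. On a tree, the process can be analyzed through independent Pólya urns, as was done by Pemantle [9]. Cycles destroy this independence, and the ladder is the basic test case for infinite graphs with many cycles.

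Merkl and Rolles [5] proved recurrence on the ladder for constant initial weights $a>3/4$. They represent the walk on a finite ladder as a mixture of Markov chains [2] and study the explicit density of the mixing measure [3] by transfer operators and entropy estimates. Rolles [11] treated the product of $\mathbb Z$ with a finite tree for large $a$. In [7], again using the explicit density, Merkl and Rolles obtained recurrence on a class of reflection-symmetric periodic weighted graphs, which includes the ladder with any $a>0$.

Later work goes far beyond one dimension. Sabot and Tarrès [12] and Angel, Crawford and Kozma [1] proved recurrence on graphs of bounded degree for small $a$. The proof in [1] avoids the explicit density, but it needs the mixture representation and does not reach large $a$. Poudevigne-Auboiron [10] showed that the reinforced walk is recurrent whenever its initial weights form a recurrent electrical network. His proof passes through the vertex-reinforced jump process and a coupling of the associated random matrices.

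The theorem below is therefore known, and the contribution of this article is its proof. It works directly with the transition probabilities and invokes no result from the literature on reinforced walks.

### 1.1. *Results.*

Let $G=(V,E)$ be a connected, locally finite simple graph with at least one edge, and let $\mathbf a=(a_e)_{e\in E}$ be positive initial weights. For a nearest-neighbor path $(X_t)_{t\ge0}$, put

$$
w_t(e):=a_e+\#\{0\le s<t:\{X_s,X_{s+1}\}=e\},\qquad w_t(u):=\sum_{e\ni u}w_t(e)
\tag{1.1}
$$

for $e\in E$ and $u\in V$, and write $a_u:=w_0(u)$. The edge-reinforced random walk started at $o\in V$ has $X_0=o$ and, given $X_0,\dots,X_t$, moves to a neighbor $v$ of $X_t$ with probability

$$
\frac{w_t(\{X_t,v\})}{w_t(X_t)}.
\tag{1.2}
$$

The ladder is $\mathbb Z\times\{1,2\}$ with its nearest-neighbor edges. The first coordinate of a vertex is called its *level*.

**THEOREM 1.1.** *Let $0<\alpha\le\beta<\infty$, and give the edges of the ladder initial weights $a_e\in[\alpha,\beta]$. For every starting vertex, the edge-reinforced random walk almost surely visits every vertex infinitely often.*

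The main result of [5], Theorem 1.1 there, is the case $\alpha=\beta>3/4$. In [5] it is deduced from exponential bounds on the random environment. We neither use nor reprove those bounds.

### 1.2. *Overview of the proof.*

Cut the ladder off at the levels $\pm n$, and let $N_n$ count the visits to the four corners before the first return to the starting point. Suppose that the walk on the infinite ladder escapes with probability $\varepsilon>0$. Two estimates then contradict each other.

First, an excursion on the finite ladder with exactly $k\geq1$ visits to the corners has a comparable probability on the infinite ladder, where it reaches distance exactly $n$ from level $0$. For fixed $k$, the total probability of such excursions thus tends to $0$ as $n\to\infty$. Consequently, on the finite ladder, the probability of $\{N_n\ge k\}$ tends to $\varepsilon$ for every $k\geq1$. Second, reversing paths shows that the sum of these probabilities with coefficients $1/(\beta+k)$ is bounded uniformly in $n$.

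Section 2 treats path reversal on a general graph. The two estimates are proved in Section 3 and combined in Section 4.

Several ingredients have precedents. Formula (2.2) is the standard computation behind the partial exchangeability of the walk; see [4], Section 4. Lemma 2.1 is also standard; see [3] and [5], Lemma 5.1. The closest relative of Lemma 2.2 is the fact, exploited by Merkl and Rolles ([8], Section 4), that changing the starting point from $o$ to $v$ multiplies the mixing measure by a constant times $(x_v/x_o)^{1/2}$, where $x_u$ is the total conductance at $u$. Lemma 2.2 is a counterpart of this fact for single paths. Sabot and Tournier [13] used reversal of paths for walks with reinforcement on directed edges. The first estimate above is modeled on the classical argument that a nondegenerate branching process either dies out or tends to infinity.

## 2. Edge-reinforced random walk on a general graph.

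In this section, $G$ and $\mathbf a$ are arbitrary, as in Section 1.1. The total weight at a vertex grows by one at each arrival and at each departure, and at no other time. Hence, if $t$ is the time of the $j$th visit to $u$, with time $0$ counting as a visit to $X_0$, then

$$
w_t(u)=a_u+2j-1-\mathbb 1_{\{u=X_0\}}.
\tag{2.1}
$$

**LEMMA 2.1.** *Almost surely, if some vertex is visited infinitely often, then so is every vertex.*

**PROOF.** Let $e=\{u,v\}\in E$. By (2.1), given the past, the $j$th visit to $u$ is followed by a step to $v$ with probability at least $a_e/(a_u+2j)$. Thus the probability that $u$ is visited infinitely often, and that no visit from the $m$th on is followed by a step to $v$, is at most

$$
\prod_{j\ge m}\Bigl(1-\frac{a_e}{a_u+2j}\Bigr)=0.
$$

Take the union over $m$, $u$ and $v$, and use that $G$ is connected. $\square$

For a finite path $\gamma=(\gamma_0,\dots,\gamma_t)$, let $p(\gamma)$ be the probability that the walk started at $\gamma_0$ with initial weights $\mathbf a$ begins by following $\gamma$. Suppose that $\gamma$ crosses each edge $e$ exactly $c_e$ times and departs from each vertex $u$ exactly $d_u$ times. Multiply the probabilities (1.2), grouping the numerators by edges and the denominators by vertices. By (2.1),

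$$
p(\gamma)=\frac{\prod_{e\in E}\prod_{i=0}^{c_e-1}(a_e+i)}
{\prod_{u\in V}\prod_{j=1}^{d_u}\bigl(a_u+2j-1-\mathbb 1_{\{u=\gamma_0\}}\bigr)}.
\tag{2.2}
$$

Let $\overleftarrow\gamma:=(\gamma_t,\dots,\gamma_0)$ be the reversed path.

**LEMMA 2.2.** *Let $\gamma$ be a path from $o$ to $v\ne o$ which visits $o$ only at time $0$ and visits $v$ exactly $m$ times, the final visit included. Then*

$$
p(\overleftarrow\gamma)\ge\frac{a_o}{a_v+2m}\,p(\gamma).
\tag{2.3}
$$

**PROOF.** Compare (2.2) for $\gamma$ and $\overleftarrow\gamma$. The numerators agree. So do the factors in the denominators belonging to a vertex $u\notin\{o,v\}$, since for both paths $d_u$ is the number of visits to $u$.

The path $\gamma$ starts at $o$, departs once from $o$, and departs $m-1$ times from $v$. The path $\overleftarrow\gamma$ starts at $v$, departs $m$ times from $v$, and never departs from $o$. Therefore

$$
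\frac{p(\overleftarrow\gamma)}{p(\gamma)}
=\frac{a_o\prod_{j=1}^{m-1}(a_v+2j-1)}{\prod_{j=1}^{m}(a_v+2j-2)}
=\frac{a_o}{a_v+2m-2}\prod_{j=1}^{m-1}\frac{a_v+2j-1}{a_v+2j-2}.
$$

The last product is at least $1$. $\square$

## 3. Bounds for the finite ladder.

Fix initial weights in $[\alpha,\beta]$ on the ladder and a starting vertex $o$. After a translation, we may assume that $o$ is on level $0$. For $n\ge1$, let $G^{(n)}$ be the subgraph induced by $\{-n,\dots,n\}\times\{1,2\}$, with the inherited initial edge weights. Its set of corners is $B_n:=\{-n,n\}\times\{1,2\}$.

Let $P$ and $P^{(n)}$ be the laws of the reinforced walks started at $o$ on the infinite ladder and on $G^{(n)}$, respectively. For either walk, define

$$
\tau:=\inf\{t\ge1:X_t=o\},\qquad N_n:=\#\{0\le t<\tau:X_t\in B_n\}.
\tag{3.1}
$$

For $k\ge1$, let $\Gamma_{n,k}$ be the set of paths in $G^{(n)}$ which start at $o$, do not return to $o$, and end at their $k$th visit to $B_n$. The walk on $G^{(n)}$ has $N_n\ge k$ if and only if it begins with a path in $\Gamma_{n,k}$, and this path is then unique.

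### 3.1. *Comparison with the infinite ladder.*

Put

$$
\varepsilon_n:=P[N_n\ge1],\qquad \theta:=\frac{2\alpha}{2\alpha+\beta}.
$$

The walk must visit $B_n$ before it reaches $B_{n+1}$, so the events $\{N_n\ge1\}$ decrease in $n$.

**LEMMA 3.1.** *For all $n,k\ge1$,*

$$
P^{(n)}[N_n\ge1]=\varepsilon_n
\qquad\text{and}\qquad
\theta^kP^{(n)}[N_n=k]\le\varepsilon_n-\varepsilon_{n+1}.
\tag{3.2}
$$

**PROOF.** Follow a path in $G^{(n)}$ starting at $o$, and compare the transition probabilities (1.2) under $P$ and $P^{(n)}$. They agree at every step from a vertex outside $B_n$. Summing over the paths in $\Gamma_{n,1}$ gives the first claim.

At a step from a corner, the numerators still agree. The denominator under $P^{(n)}$ is some $w\ge2\alpha$. The denominator under $P$ is at most $w+\beta$, because the one additional edge has never been crossed. The transition probability under $P$ is thus at least $w/(w+\beta)\ge\theta$ times that under $P^{(n)}$.

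Now consider the paths in $G^{(n)}$ which start at $o$, end at their first return to $o$, and visit $B_n$ exactly $k$ times. Since $G^{(n)}$ is finite, Lemma 2.1 gives $P^{(n)}[\tau<\infty]=1$, so the $P^{(n)}$-probabilities of these paths add up to $P^{(n)}[N_n=k]$. Each of them makes exactly $k$ steps from a corner. Hence their $P$-probabilities add up to at least $\theta^kP^{(n)}[N_n=k]$. On the infinite ladder, these paths define disjoint subevents of $\{N_n\ge1\}\setminus\{N_{n+1}\ge1\}$, which has probability $\varepsilon_n-\varepsilon_{n+1}$. $\square$

### 3.2. *Bounding the number of visits to the corners.*

**LEMMA 3.2.** *For all $n\ge1$,*

$$
\sum_{k=1}^\infty\frac{P^{(n)}[N_n\ge k]}{\beta+k}\le\frac{8}{3\alpha}.
\tag{3.3}
$$

**PROOF.** We apply Lemma 2.2 on the graph $G^{(n)}$, where $a_o\ge3\alpha$ and $a_v\le2\beta$ for $v\in B_n$. A path in $\Gamma_{n,k}$ visits its final vertex at most $k$ times. Consequently,

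$$
\sum_{k\ge1}\frac{3\alpha}{2\beta+2k}\,P^{(n)}[N_n\ge k]
=\sum_{k\ge1}\sum_{\gamma\in\Gamma_{n,k}}\frac{3\alpha}{2\beta+2k}\,p(\gamma)
\le\sum_{k\ge1}\sum_{\gamma\in\Gamma_{n,k}}p(\overleftarrow\gamma).
\tag{3.4}
$$

The sets $\Gamma_{n,k}$, $k\ge1$, are disjoint, so no reversed path occurs twice on the right. Each reversed path starts at a corner and ends at its first visit to $o$. In particular, none is an initial segment of another. The reversed paths starting at a given corner $v$ therefore define disjoint events for the walk started at $v$, and their probabilities add up to at most $1$. There are four corners, so the right-hand side of (3.4) is at most $4$. $\square$

## 4. Recurrence.

**PROPOSITION 4.1.** *Under the assumptions of Theorem 1.1, the walk returns to its starting point almost surely.*

**PROOF.** Let $\varepsilon$ be the limit of the nonincreasing sequence $(\varepsilon_n)$. Then $\varepsilon_n-\varepsilon_{n+1}\to0$, and Lemma 3.1 gives, for every fixed $k\ge1$,

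$$
P^{(n)}[N_n\ge k]=\varepsilon_n-\sum_{j=1}^{k-1}P^{(n)}[N_n=j]\longrightarrow\varepsilon
\qquad\text{as }n\to\infty.
$$

Keeping the first $K$ terms in (3.3) and letting $n\to\infty$, we obtain

$$
\varepsilon\sum_{k=1}^K\frac1{\beta+k}\le\frac8{3\alpha}\qquad\text{for all }K\geq1.
$$

The harmonic series diverges, so $\varepsilon=0$.

On $\{\tau=\infty\}$, Lemma 2.1 shows that almost surely no vertex is visited infinitely often. The walk then leaves every finite set, so that $N_n\ge1$ for all $n$. Hence $P[\tau=\infty]\le\varepsilon=0$. $\square$

For this model, one almost sure return always implies infinitely many [6, 14]. We do not need that theorem, because Proposition 4.1 allows nonconstant weights.

**PROOF OF THEOREM 1.1.** Fix $t\ge0$ and condition on a history $X_0,\dots,X_t$ with $X_t=o$. By (1.1) and (1.2), the process $(X_{t+s})_{s\ge0}$ is an edge-reinforced random walk started at $o$ with initial weights $w_t(e)\in[\alpha,\beta+t]$. By Proposition 4.1, with $\beta+t$ in place of $\beta$, it returns to $o$ almost surely. Thus, for every $t$, the probability that the last visit to $o$ occurs at time $t$ is zero. It follows that $o$ is almost surely visited infinitely often, and by Lemma 2.1 so is every vertex. $\square$

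**REMARK 4.2.** The same proof applies to $\mathbb Z\times H$ for any finite connected simple graph $H$ with $h$ vertices, with initial weights in $[\alpha,\beta]$. The set $B_n=\{-n,n\}\times H$ has $2h$ vertices. Each has degree between $1$ and $h$ in $G^{(n)}$ and exactly one further edge in the infinite graph. Lemma 3.1 therefore holds with $\theta=\alpha/(\alpha+\beta)$, and (3.3) becomes $\sum_{k\geq1}P^{(n)}[N_n\ge k]/(h\beta+2k)\le2h/\alpha$.

## REFERENCES

[1] ANGEL, O., CRAWFORD, N. and KOZMA, G. (2014). Localization for linearly edge reinforced random walks. *Duke Math. J.* **163** 889–921.

[2] DIACONIS, P. and FREEDMAN, D. (1980). De Finetti's theorem for Markov chains. *Ann. Probab.* **8** 115–130.

[3] KEANE, M. S. and ROLLES, S. W. W. (2000). Edge-reinforced random walk on finite graphs. In *Infinite Dimensional Stochastic Analysis* 217–234. R. Neth. Acad. Arts Sci., Amsterdam.

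[4] KOZMA, G. (2012). Reinforced random walk. arXiv:1208.0364.

[5] MERKL, F. and ROLLES, S. W. W. (2005). Edge-reinforced random walk on a ladder. *Ann. Probab.* **33** 2051–2093.

[6] MERKL, F. and ROLLES, S. W. W. (2007). A random environment for linearly edge-reinforced random walks on infinite graphs. *Probab. Theory Related Fields* **138** 157–176.

[7] MERKL, F. and ROLLES, S. W. W. (2009). Edge-reinforced random walk on one-dimensional periodic graphs. *Probab. Theory Related Fields* **145** 323–349.

[8] MERKL, F. and ROLLES, S. W. W. (2009). Recurrence of edge-reinforced random walk on a two-dimensional graph. *Ann. Probab.* **37** 1679–1714.

[9] PEMANTLE, R. (1988). Phase transition in reinforced random walk and RWRE on trees. *Ann. Probab.* **16** 1229–1241.

[10] POUDEVIGNE-AUBOIRON, R. (2024). Monotonicity and phase transition for the VRJP and the ERRW. *J. Eur. Math. Soc.* **26** 789–816. arXiv:1911.02181.

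[11] ROLLES, S. W. W. (2006). On the recurrence of edge-reinforced random walk on $\mathbb Z\times G$. *Probab. Theory Related Fields* **135** 216–264.

[12] SABOT, C. and TARRÈS, P. (2015). Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. *J. Eur. Math. Soc.* **17** 2353–2378.

[13] SABOT, C. and TOURNIER, L. (2011). Reversed Dirichlet environment and directional transience of random walks in Dirichlet environment. *Ann. Inst. Henri Poincaré Probab. Stat.* **47** 1–8.

[14] TOURNIER, L. (2009). A note on the recurrence of edge reinforced random walks. arXiv:0911.5255.
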